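\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\LL}{\mathsf{L}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\NCs}{\mathcal{NC}_{\mathrm{sh}}}
\newcommand{\Ip}{\mathcal{I}}
\newcommand{\Mp}{\mathcal{M}}
\newcommand{\mI}{\mathfrak{m}_{\mathsf I}}
\newcommand{\MI}{\mathsf{M}_{\mathsf I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\INT}{\operatorname{int}}
\newcommand{\Dl}{\Delta_{\prec}}
\newcommand{\Dr}{\Delta_{\succ}}
\newcommand{\Db}{\bar\Delta}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}
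\newtheorem{Remark}[Theorem]{Remark}

\title{Shuffle Exponentials for Pairs of Faces: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bifree, type~I bimonotone and biBoolean cumulants are related to moments by sums over three classes of bipartitions. Diehl, Gerhold and Gilliers showed that words on random variables and placeholders form an unshuffle comonoid, and that these sums are the three exponentials of its dual. We give a short proof of their theorems that treats all three cases at once. Each exponential is a sum over monotone partitions: the full one takes every ordering of the blocks, and the two half-shuffle ones take only the ordering by increasing, respectively decreasing, first points. A comparison of two blocks shows that these orderings select the noncrossing and the interval bipartitions.
\end{abstract}

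\section{Introduction}

\subsection{Background and motivation}

Voiculescu's bifreeness \cite{V} is an independence for random variables of two kinds, \emph{left} and \emph{right}. Its cumulants were described by Mastnak and Nica \cite{MN} and by Charlesworth, Nelson and Skoufranis \cite{CNS}. Boolean and monotone counterparts are due to Gu and Skoufranis \cite{GS} and to Gu, Hasebe and Skoufranis \cite{GHS}.

For variables of a single kind, Ebrahimi-Fard and Patras \cite{EFP15,EFP18} found that the free, monotone and Boolean moment-cumulant relations are given by the exponentials $\exp_\prec$, $\exp_\star$ and $\exp_\succ$ of one \emph{shuffle algebra}. Ebrahimi-Fard, Foissy, Kock and Patras \cite{EFKP} gave another derivation through a bialgebra of noncrossing partitions, and Gao and Li \cite{GL} recently brought classical cumulants into the original framework.

Diehl, Gerhold and Gilliers \cite{DGG} extended the picture to pairs of faces. They single out two main results. The first says that \emph{incomplete words} form an unshuffle comonoid \cite[Theorem~4.20]{DGG}. The second says that the solution of $M=\varepsilon+k\prec M$ is multiplicative and is a sum over \emph{shaded noncrossing bipartitions} \cite[Theorem~5.8]{DGG}. It has bimonotone and biBoolean companions \cite[Theorems~5.10 and~5.12]{DGG}. The three formulas are proved there separately, each by its own bijection, and the two half-shuffle cases begin with an induction establishing multiplicativity.

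Here we prove all four theorems, for arbitrary incomplete words, directly from the definitions. We expand the powers of $k$ as sums over ordered partitions and look at which terms vanish. The surviving terms are the monotone ones, and the half-shuffles merely prescribe the order of the blocks. This gives the three formulas together, and multiplicativity can be read off from them.

Several ingredients have antecedents. The closest is the expansion of \emph{full} convolution powers over monotone partitions in \cite[Section~2.1]{EFP18} and \cite[Theorem~5.10]{DGG}; see also \cite{CEPP} for iterated preLie products. Our contribution is to obtain both half-shuffle theorems from that same expansion. In the absence of placeholders, part~(i) of Proposition~\ref{prop:order} is a known description of noncrossing partitions by pattern avoidance, see \cite[Theorems~2.5 and~2.6]{DS}. The unshuffle relations are proved, as in \cite{EFP15,DGG}, by the classical device of following the first letter; there we simplify only the bookkeeping. No result from these papers is used in our proofs.

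\subsection{Outline}

\begin{itemize}\itemsep=0pt
\item Section~\ref{sec:part} describes the three classes of bipartitions and derives two of them from the third.
\item Section~\ref{sec:words} writes the coproduct in a form that can be iterated and proves the unshuffle theorem, Theorem~\ref{thm:unshuffle}.
\item Section~\ref{sec:exp} proves the three exponential formulas, Theorem~\ref{thm:main}. As a supplement, it recovers the group and the preLie algebra of \cite{DGG}.
\end{itemize}

\subsection{Conventions}

\begin{enumerate}\itemsep=0pt
\item Blocks of a partition are nonempty, whereas the parts of a decomposition $V=V_1\sqcup V_2$ may be empty. Inclusions may be equalities.
\item The empty set has exactly one partition, and empty products equal $1$.
\end{enumerate}

\section{Combinatorics of incomplete bipartitions}\label{sec:part}

\subsection{Three sets of bipartitions}

A \emph{translucent word} $t$ consists of a set $X=\{1,\dots,n\}$, a side $\LL$ or $\RR$ for each point, and a decomposition $X=T\sqcup O$ into \emph{translucent} and \emph{opaque} points. The \emph{necklace order} $\lessdot$ lists the left points increasingly and then the right points decreasingly. Unless we say otherwise, the words ``first'' and ``interval'' and the symbol $\min$ refer to $\lessdot$.

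A set $V\subset X$ \emph{surrounds} a point $x\notin V$ if $a\lessdot x\lessdot c$ for some $a,c\in V$. Thus the intervals are the sets that surround no point. Two disjoint sets \emph{cross} if there are $a\lessdot b\lessdot c\lessdot d$ with $a,c$ in one and $b,d$ in the other. In that case each surrounds a point of the other. We write $\INT(t)$ for the set of maximal nonempty intervals of $X$ contained in $O$.

\begin{Definition}\label{def:classes}
Let $t$ be a translucent word.
\begin{itemize}\itemsep=0pt
\item A partition of $O$ is \emph{shaded noncrossing} if no two blocks cross and no block surrounds a point of $T$.
\item A partition of $O$ is an \emph{interval bipartition} if its blocks are intervals of $X$.
\item An ordered partition $(V_1,\dots,V_p)$ of $O$ is \emph{monotone} if, for every $j$, the block $V_j$ surrounds no point of
\begin{equation}\label{eq:Aj}
A_j:=T\cup V_1\cup\dots\cup V_{j-1}.
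\end{equation}
\end{itemize}
The three sets so defined are denoted by $\NCs(t)$, $\Ip(t)$ and $\Mp(t)$.
\end{Definition}

\begin{Remark}
These are the sets of \cite[Section~3.6]{DGG}, where they are worded differently.

For $\Mp(t)$, it is required there in addition that $T,V_1,\dots,V_p$ do not cross. This is automatic, since of two crossing sets the later surrounds a point of the earlier.

For $\NCs(t)$ with $T\ne\varnothing$, let $m$ be the smallest integer in $T$. It is required there that $\pi\cup\{T\}$ be noncrossing and that the integers $x<m$ on the side of $m$ form a union of blocks. These integers make up $\{x\lessdot m\}$ if $m$ is left and $\{x\gtrdot m\}$ if $m$ is right, so the second requirement says that no block surrounds $m$. A block that does not surround $m$ crosses $T$ exactly when it surrounds some point of $T$. Hence the definitions agree.

For $\Ip(t)$, the wording in \cite{DGG} could be read as letting a block jump over a translucent point. We follow the remark made there that interval bipartitions are shaded. The other reading would make \cite[Theorem~5.12]{DGG} false: for a left variable $a$, its formula would give $k(aa)+k(a)^2$ on the word $a\LL a$, while its multiplicativity assertion gives $k(a)^2$.
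\end{Remark}

\subsection{Ordering the blocks}

Call an ordered partition $(V_1,\dots,V_p)$ \emph{increasing} if $\min V_1\lessdot\dots\lessdot\min V_p$, and \emph{decreasing} if $\min V_1\gtrdot\dots\gtrdot\min V_p$. Every partition has exactly one ordering of each kind.

\begin{Proposition}\label{prop:order}
Let $\pi$ be a partition of $O$.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] The increasing ordering of $\pi$ is monotone if and only if $\pi\in\NCs(t)$.
\item[\rm(ii)] The decreasing ordering of $\pi$ is monotone if and only if $\pi\in\Ip(t)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
All four conditions forbid a block to surround a point of $T$. It remains to compare what they forbid for two blocks $V$, $W$ with $\min V\lessdot\min W$.

(i) Monotonicity forbids that $W$ surround a point $x\in V$. This happens if $V$ and $W$ cross. Conversely, $a\lessdot x\lessdot c$ with $a,c\in W$ gives the crossing $\min V\lessdot a\lessdot x\lessdot c$.

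(ii) Monotonicity forbids that $V$ surround a point of $W$. Then $W$ cannot surround a point $x\in V$ either, since that would give $\min V\lessdot\min W\lessdot x$. So the condition is that neither block surrounds a point of the other.
\end{proof}

\section{Words on random variables and placeholders}\label{sec:words}

\subsection{The comonoid of incomplete words}

Fix two disjoint sets of letters, the left and the right \emph{variables}, and add the \emph{placeholders} $\LL$ and $\RR$. Words in this alphabet are called \emph{incomplete words} and form a set $\W$. The \emph{type} of $w\in\W$ is the translucent word that records the sides of its letters, the positions $T$ of its placeholders and the positions $O$ of its variables. From now on $t$, $X$, $T$ and $O$ refer to the word named $w$. The words with $O\ne\varnothing$ form the set $\W^+$.

If the sides of the letters of $w'$ spell out the placeholders of $w''$, the two words are \emph{composable}, and $w'\circ w''$ is the result of writing $w'$ over those placeholders. The coproduct on the linear span $\CC\W$ is
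\[
\Delta(w)=\sum_{w=w'\circ w''}w'\otimes w''.
\]
Throughout, tensor powers of $\CC\W$ are spanned by tensors of composable words only, and are graded by the type of the composite; this is the \emph{vertical product} of \cite{DGG}. Its unit is the span $\E$ of the words $e$ without variables, through the identifications $e\otimes w=w$ and $w\otimes e=w$. Let $\eta\colon\E\to\CC\W$ be the inclusion and $\varepsilon\colon\CC\W\to\E$ the projection that kills $\W^+$.

\begin{Notation}
For disjoint sets $V\subset O$ and $A\subset X$, the word $w(V|A)$ is obtained from $w$ by keeping the letters in $V$, replacing each letter in $A$ by the placeholder of its side, and deleting all others. In particular $w=w(O|T)$. We put $w_V:=w(V|\varnothing)$.
\end{Notation}

We continue to label the letters of $w(V|A)$ by their positions in $w$. Whether $x\lessdot y$ depends only on the sides of $x$ and $y$ and on whether $x<y$, so the necklace order of $w(V|A)$ is the restriction of that of $w$.

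To factor a word is to decide, for each of its variables, which factor supplies it. Therefore
\begin{equation}\label{eq:split}
\Delta\bigl(w(V|A)\bigr)=\sum_{V=V_1\sqcup V_2}w(V_1|A)\otimes w(V_2|A\cup V_1).
\end{equation}
The words on the right have the same form as the word on the left, so this rule can be iterated as it stands.

\subsection{Unshuffle structure}

\begin{Definition}
For $V\neq\varnothing$, the \emph{reduced coproduct} $\Db$ is the part of \eqref{eq:split} in which $V_1$ and $V_2$ are nonempty. The \emph{half-unshuffle coproducts} $\Dl$ and $\Dr$ are the parts of $\Db$ in which $\min V\in V_1$ and $\min V\in V_2$, respectively.
\end{Definition}

All these maps preserve the type, and $\Db=\Dl+\Dr$.

\begin{Example}\label{ex:word}
The word $w=a^\RR\LL b^\LL c^\RR$ has necklace order $2\lessdot3\lessdot4\lessdot1$ and $T=\{2\}$. The choice $V_1=\{3\}$, $V_2=\{1,4\}$ gives the term $\LL b^\LL\otimes a^\RR\LL\LL c^\RR$ of $\Dl(w)$.
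\end{Example}

\begin{Theorem}[{\cite[Theorem~4.20]{DGG}}]\label{thm:unshuffle}
The space $\CC\W$ is a conilpotent coaugmented unshuffle comonoid. That is:
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] $(\varepsilon\otimes\id)\Delta=\id=(\id\otimes\varepsilon)\Delta$ and $\varepsilon\eta=\id$. Words without variables satisfy $\Delta(e)=e\otimes e$, and for $w\in\W^+$,
\[
\Delta(w)=w\otimes w(\varnothing|X)+w(\varnothing|T)\otimes w+\Db(w).
\]
\item[\rm(ii)] $\Delta$ is coassociative, and
\begin{align*}
(\Dl\otimes\id)\Dl&=(\id\otimes\Db)\Dl,\\
(\Dr\otimes\id)\Dl&=(\id\otimes\Dl)\Dr,\\
(\Db\otimes\id)\Dr&=(\id\otimes\Dr)\Dr.
\end{align*}
\item[\rm(iii)] Every $w\in\W^+$ is annihilated by some iterate of $\Db$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (i) is read off from the terms of \eqref{eq:split} with $V_1$ or $V_2$ empty. Applying \eqref{eq:split} to either factor of $\Delta(w)$ gives the same sum
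\[
\sum_{O=V_1\sqcup V_2\sqcup V_3}w(V_1|T)\otimes w(V_2|T\cup V_1)\otimes w(V_3|T\cup V_1\cup V_2),
\]
which proves coassociativity. Each of the six composites in (ii) keeps the terms with $V_1,V_2,V_3$ nonempty that satisfy the corresponding condition below, where $o=\min O$:
\[
\begin{array}{l|l}
\text{left-hand side}&\text{right-hand side}\\\hline
o\in V_1\cup V_2,\ \min(V_1\cup V_2)\in V_1&o\in V_1\\
o\in V_1\cup V_2,\ \min(V_1\cup V_2)\in V_2&o\in V_2\cup V_3,\ \min(V_2\cup V_3)\in V_2\\
o\in V_3&o\in V_2\cup V_3,\ \min(V_2\cup V_3)\in V_3
\end{array}
\]
Both entries of row $i$ say that $o\in V_i$. Finally, $p$ applications of $\Db$ cut $O$ into $p+1$ nonempty sets, which is impossible for $p\ge|O|$.
\end{proof}

\section{The three exponentials}\label{sec:exp}

Linear forms on $\CC\W$ are multiplied by $f\star g=(f\otimes g)\Delta$. The unit, again written $\varepsilon$, is $1$ on words without variables and $0$ on $\W^+$. Let $\mathfrak g$ be the space of forms vanishing on $\E$. For $f,g\in\mathfrak g$, the \emph{half-shuffles} $f\prec g$ and $f\succ g$ are the elements of $\mathfrak g$ given on $\W^+$ by $(f\otimes g)\Dl$ and $(f\otimes g)\Dr$. One also sets $f\prec\varepsilon=f=\varepsilon\succ f$.

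For $k\in\mathfrak g$, let $k^{\prec p}=k\prec(k\prec(\cdots\prec k))$ and $k^{p\succ}=((k\succ\cdots)\succ k)\succ k$, each with $p$ factors, and put
\[
\exp_\prec(k)=\varepsilon+\sum_{p\ge1}k^{\prec p},\qquad
\exp_\star(k)=\varepsilon+\sum_{p\ge1}\frac{k^{\star p}}{p!},\qquad
\exp_\succ(k)=\varepsilon+\sum_{p\ge1}k^{p\succ}.
\]
On a word $w$, only the terms with $p\le|O|$ contribute. By construction, $\exp_\prec(k)$ and $\exp_\succ(k)$ solve
\begin{equation}\label{eq:fixed}
M=\varepsilon+k\prec M\qquad\text{and}\qquad M=\varepsilon+M\succ k,
\end{equation}
respectively. They are the only solutions, because either equation expresses $M(w)$ through values of $M$ on words with fewer variables.

\begin{Proposition}\label{prop:powers}
For $k\in\mathfrak g$ and $p\geq1$, and with $A_j$ as in \eqref{eq:Aj},
\begin{equation}\label{eq:powers}
k^{\star p}(w)=\sum_{(V_1,\dots,V_p)}\ \prod_{j=1}^p k\bigl(w(V_j|A_j)\bigr),
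\end{equation}
where the sum is over the ordered partitions of $O$ with $p$ blocks. The increasing ones contribute $k^{\prec p}(w)$ and the decreasing ones contribute $k^{p\succ}(w)$.
\end{Proposition}

\begin{proof}
Apply \eqref{eq:split} $p-1$ times; terms with an empty part vanish since $k\in\mathfrak g$. For $k^{\prec p}$ the blocks are split off in the order $V_1,V_2,\dots$, and $V_j$ must contain the first point of $V_j\cup\dots\cup V_p$. For $k^{p\succ}$ they are split off in the order $V_p,V_{p-1},\dots$, and $V_j$ must contain the first point of $V_1\cup\dots\cup V_j$.
\end{proof}

\subsection{Moment-cumulant formulas}

\begin{Definition}
Let $\mI\subset\mathfrak g$ be the space of linear forms $k$ such that, for all $w$,
\[
k(w)=\begin{cases}k(w_O)&\text{if $O$ is a nonempty interval of $X$,}\\0&\text{otherwise.}\end{cases}
\]
Let $\MI$ be the set of linear forms $M$ such that $M(w)=\prod_{J\in\INT(t)}M(w_J)$ for all $w$.
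\end{Definition}

For a partition $\pi$ of $O$, ordered or not, we abbreviate $k_\pi(w):=\prod_{V\in\pi}k(w_V)$.

\begin{Theorem}[{\cite[Theorems~5.8, 5.10 and~5.12]{DGG}}]\label{thm:main}
Let $k\in\mI$. The solutions $\exp_\prec(k)$ and $\exp_\succ(k)$ of \eqref{eq:fixed}, as well as $\exp_\star(k)$, belong to $\MI$. For every incomplete word $w$ of type $t$,
\begin{gather*}
\exp_\prec(k)(w)=\sum_{\pi\in\NCs(t)}k_\pi(w),\qquad
\exp_\succ(k)(w)=\sum_{\pi\in\Ip(t)}k_\pi(w),\\
\exp_\star(k)(w)=\sum_{\pi\in\Mp(t)}\frac{k_\pi(w)}{|\pi|!}.
\end{gather*}
\end{Theorem}

\begin{proof}
If $O=\varnothing$, all six expressions equal $1$, so let $O\neq\varnothing$. By the definition of $\mI$, the factor $k(w(V_j|A_j))$ is $k(w_{V_j})$ if $V_j$ surrounds no point of $A_j$, and is $0$ otherwise. Hence the term of \eqref{eq:powers} indexed by $\pi=(V_1,\dots,V_p)$ is $k_\pi(w)$ if $\pi$ is monotone, and is $0$ otherwise. This gives the formula for $\exp_\star$. Keeping only the increasing or only the decreasing terms gives the other two, by Propositions~\ref{prop:powers} and~\ref{prop:order}.

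In all three sums, each block lies in some $J\in\INT(t)$, and Definition~\ref{def:classes} imposes no condition on a pair of blocks lying in different $J$. So an element of $\NCs(t)$ or $\Ip(t)$ is an independent choice, for each $J$, of a partition $\pi_J$ of the same kind for $w_J$. An element of $\Mp(t)$ is such a choice together with one of the $|\pi|!/\prod_J|\pi_J|!$ ways to interleave the lists $\pi_J$. Each sum therefore factors over $J$, which is membership in $\MI$.
\end{proof}

\begin{Example}
For the word of Example~\ref{ex:word}, the block $\{1,3\}$ surrounds $4$. The increasing ordering $(\{1,3\},\{4\})$ is monotone and its reverse is not. Thus $k(a^\RR b^\LL)k(c^\RR)$ has coefficient $1$ in $\exp_\prec(k)(w)$, coefficient $1/2$ in $\exp_\star(k)(w)$ and coefficient $0$ in $\exp_\succ(k)(w)$.
\end{Example}

\begin{Remark}
If instead $k\in\mathfrak g$ satisfies $k(w)=k(w_O)$ for \emph{all} $w$, then every term of \eqref{eq:powers} equals $k_\pi(w)$. All three exponentials become the sum of $k_\pi(w)$ over all partitions of $O$. This is the tensor case, \cite[Theorem~5.16]{DGG}.
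\end{Remark}

\subsection{The group and the preLie algebra}

The main theorems are now proved. The structural statements that accompany them in \cite[Section~5.1]{DGG} follow by the same means.

\begin{Corollary}\label{cor:group}
Each of the three exponentials is a bijection $\mI\to\MI$. The set $\MI$ is a group under $\star$, and $\mI$ is closed under the preLie product $f\vartriangleleft g=f\prec g-g\succ f$.
\end{Corollary}

\begin{proof}
Elements of $\mI$ and of $\MI$ are freely determined by their values on nonempty words without placeholders. On such a word, each sum in Theorem~\ref{thm:main} is $k(w)$ plus a polynomial in values of $k$ on shorter words of this kind. One can therefore solve uniquely for $k$.

For $f,g\in\MI$ and $V\subset O$, multiplicativity gives
\[
f\bigl(w(V|T)\bigr)\,g\bigl(w(O\setminus V|T\cup V)\bigr)
=\prod_{J\in\INT(t)}f(w_{J\cap V})\,g\bigl(w(J\setminus V|J\cap V)\bigr).
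\]
Summing over the sets $J\cap V$ independently shows that $f\star g\in\MI$. The inverse of $\exp_\star(k)$ is $\exp_\star(-k)\in\MI$.

For $f,g\in\mI$, equation \eqref{eq:split} and Proposition~\ref{prop:order} show that $(f\vartriangleleft g)(w)$ is the sum of $f(w_V)g(w_W)$ over the two-block partitions $\{V,W\}\in\NCs(t)\setminus\Ip(t)$ with $\min O\in V$. In such a partition $V$ surrounds a point of $W$, hence all of $W$, but no point of $T$. So the sum is empty unless $O$ is a nonempty interval, and then it is the same for $w$ as for $w_O$.
\end{proof}

Suppose that the variables belong to an algebraic probability space $(\mathcal A,\varphi)$, and let $\Phi\in\MI$ take the value $\varphi(a_1\cdots a_n)$ on each word of variables $a_1\dots a_n$. For $T=\varnothing$, the sums in Theorem~\ref{thm:main} are those that define the two-faced cumulants in \cite{CNS,GHS,GS,MN}. The preimages of $\Phi$ under $\exp_\prec$, $\exp_\star$ and $\exp_\succ$ are therefore the bifree, type~I bimonotone and biBoolean cumulants.

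\section{Conclusion and perspectives}

\subsection{Summary}

The argument rests on the splitting rule \eqref{eq:split} and on Proposition~\ref{prop:order}. It differs from that of \cite{DGG} in four ways.
\begin{enumerate}\itemsep=0pt
\item One expansion and a statement about two blocks replace three recursive bijections, which remove the first block of a noncrossing partition, the highest block of a monotone one, and the initial interval of an interval one.
\item There is no reduction to words without placeholders, so the inductive proofs of multiplicativity are not needed.
\item Letters keep their labels, which removes the reindexing maps from the proof of the unshuffle relations.
\item The composition of bipartitions, the horizontal product and the exchange relation are never used, even for the group property. The results of \cite{DGG} about those structures are not reproved here.
\end{enumerate}

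\subsection{Outlook}

The closing section of \cite{DGG} points to a second splitting of $\Db$, which follows the first variable in the usual order of the integers. That order is also inherited by the words $w(V|A)$, so Theorem~\ref{thm:unshuffle} and Proposition~\ref{prop:powers} hold for it with the same proofs. On $\mI$, the resulting half-shuffle exponentials are sums over the partitions that become monotone when their blocks are sorted, upwards or downwards, by their smallest integers. We have not examined whether these sums come from an independence.

\end{document}
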